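\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pk}[2][\mathcal H]{\mathcal P_{#2}\left(#1\right)}
\newcommand{\fs}[1][\mathcal H]{\mathcal F_s\left(#1\right)}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\ext}{\textstyle\bigwedge\nolimits^k}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title{Maps on Grassmann spaces preserving a function of the principal angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

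\begin{document}

\begin{abstract}
For an arbitrary nonconstant continuous function $F$ of the principal angles, we determine all maps that preserve $F$ on the Grassmann space of rank $k$ projections on a complex Hilbert space $\HH$. Neither bijectivity nor continuity of the map is assumed. If $\dim\HH\ne 2k$, each such map comes from a linear or conjugate-linear isometry of $\HH$, with one exception: when $\dim\HH=\infty$ and $F$ depends only on the product of the cosines of the angles, the map may factor through the Pl\"ucker embedding. If $\dim\HH=2k$, orthocomplementation enters as well.

In particular, the theorem of Plevnik and Rani \cite{pr} on Schatten isometries holds for every unitarily invariant norm. We prove this also for real Hilbert spaces and, when $\dim\HH\ge 2k$, for maps into the Grassmann space of another Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

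Let $\HH$ and $\KK$ be Hilbert spaces, both real or both complex, and fix $k\in\NN$ with $k<\dim\HH$. We write $\pk{k}$ for the set of self-adjoint projections of rank $k$ on $\HH$. The principal angles between $P,Q\in\pk{k}$ are the arccosines of the $k$ largest singular values of $PQ$. They form a point $\Theta(P,Q)$ of the simplex
$$
\Delta=\left\{\theta\in\RR^k \mid \tfrac{\pi}{2}\ge\theta_1\ge\ldots\ge\theta_k\ge0\right\}.
$$
Given $F\colon\Delta\to\RR$, we abbreviate $F(\Theta(P,Q))$ to $F(P,Q)$. Every unitarily invariant function of two projections arises in this way. A map $\phi\colon\pk{k}\to\pk[\KK]{k}$ \emph{preserves} $F$ if
$$
F(\phi(P),\phi(Q))=F(P,Q),\qquad P,Q\in\pk{k}.
$$

Three kinds of maps will occur. For a linear or conjugate-linear isometry $U\colon\HH\to\KK$, all principal angles are preserved by
\begin{equation}\label{std}
\phi(P)=UPU^\ast,\qquad P\in\pk{k},
\end{equation}
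and, if $\dim\HH=2k$, also by
\begin{equation}\label{cmp}
\phi(P)=U(I-P)U^\ast,\qquad P\in\pk{k}.
\end{equation}
Next, let $W\colon\ext\HH\to\KK$ be a linear or conjugate-linear isometry defined on the $k$th antisymmetric tensor power, and let $E\in\pk[\KK]{k-1}$ satisfy $EW=0$. Since $\wedge^kP$ is a projection of rank one, we may put
\begin{equation}\label{plu}
\phi(P)=E+W(\wedge^kP)W^\ast,\qquad P\in\pk{k}.
\end{equation}
This map turns the angles $\theta$ into $(\arccos\prod_j\cos\theta_j,0,\ldots,0)$, so it preserves $\prod_j\cos\theta_j$. The following is the main theorem of the paper.

\begin{theorem}\label{main}
Let $\HH$ be complex and $k<\dim\HH$. Let $F\colon\Delta\to\RR$ be continuous, and assume that $F(P,Q)$ is not the same for all $P,Q\in\pk{k}$. A map $\phi\colon\pk{k}\to\pk{k}$ preserves $F$ if and only if one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\phi$ has the form \eqref{std}.
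\item $\dim\HH=2k>2$ and $\phi$ has the form \eqref{cmp}.
\item $k>1$, $\dim\HH=\infty$, $F(\theta)$ depends only on $\prod_j\cos\theta_j$, and $\phi$ has the form \eqref{plu}.
\item $\dim\HH=2k$, $F(P,I-Q)=F(P,Q)$ for all $P,Q\in\pk{k}$, and there is a unitary or anti-unitary $U$ such that $\phi(P)\in\{UPU^\ast,\,I-UPU^\ast\}$ for each $P\in\pk{k}$.
\end{enumerate}
\end{theorem}

Most of the work goes into a version for two spaces, which may also be real.

\begin{theorem}\label{two}
Let $\dim\HH\ge2k$ and let $F\colon\Delta\to\RR$ be continuous and nonconstant. Assume at least one of the following:
\begin{enumerate}[\rm(i)]
\item $F(\theta)\ne F(0)$ for all $\theta\ne0$;
\item $\dim\HH=\infty$;
\item $2k<\dim\HH=\dim\KK<\infty$.
\end{enumerate}
Then $\phi\colon\pk{k}\to\pk[\KK]{k}$ preserves $F$ if and only if it has the form \eqref{std}, or $\dim\HH=2k>2$ and it has the form \eqref{cmp}, or $k>1$, $F(\theta)$ depends only on $\prod_j\cos\theta_j$, and $\phi$ has the form \eqref{plu}.
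\end{theorem}

\begin{corollary}\label{norms}
Let $g\colon[0,\infty)^k\to[0,\infty)$ be continuous, positively homogeneous of degree one, and zero only at the origin. Let either $F(\theta)=g(\sin\theta_1,\ldots,\sin\theta_k)$ or $F(\theta)=g(\theta)$. If $\dim\HH\ge2k$ or $\KK=\HH$, then every map $\pk{k}\to\pk[\KK]{k}$ preserving $F$ has the form \eqref{std}, or $\dim\HH=2k>2$ and it has the form \eqref{cmp}.
\end{corollary}

The first choice of $F$ covers the distance $\|P-Q\|$ for every unitarily invariant norm and every Schatten quasinorm. The second covers the angular metrics of Qiu, Zhang, and Li \cite{qiu}. The corollary does not extend to all unitarily invariant metrics: for $k>1$ and $\dim\HH=\infty$, the Fubini--Study metric $\arccos\prod_j\cos\theta_j$ has the isometries \eqref{plu}. Theorem \ref{main} shows that functions of this metric are the only source of such examples.

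These results belong to the line of work that starts with Wigner's theorem \cite{wig}, which is the case $k=1$, $F=\cos^2\theta_1$. Moln\'ar \cite{mol1,mol2} described the maps preserving the whole of $\Theta$, and Geh\'er \cite{geh} showed that it suffices to preserve $\sum_j\cos^2\theta_j$. \v{S}emrl \cite{sem} treated the smallest angle $\theta_k$. Surjective isometries were described for the operator norm by Botelho, Jamison, and Moln\'ar \cite{bjm} and by Geh\'er and \v{S}emrl \cite{gehse}, and for the other Schatten (quasi)norms by Qian et al.\ \cite{qian}. The closest result to ours is that of Plevnik and Rani \cite{pr}, who classified all Schatten $p$-isometries $\pk{k}\to\pk{k}$ for complex $\HH$ and $0<p\le\infty$. The proofs in these papers are adapted to the particular quantity being preserved. Ours is the same for every $F$, and the only preserver theorem it uses is Wigner's.

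Continuity of $F$ cannot be omitted, since every injective map preserves the discrete metric; see also Remark \ref{disc}. The bound $\dim\HH\ge2k$ in Theorem \ref{two} is sharp, because for $k<\dim\HH<2k$ and a fixed projection $E$ of rank $2k-\dim\HH$, the map $P\mapsto(I-P)\oplus E$ preserves all angles. When $F$ violates (i) and $\dim\HH<\infty$, we make no claim about maps into a larger space, nor about real spaces of dimension $2k$.

The proof has three steps. We first show that $\phi$ is \emph{stable}, meaning that small angles stay small however often $\phi$ is applied. This is easy under (i) or (iii). Under (ii), we show that instability would force an approximate factorization norm of $F$ to vanish. Such norms are used in communication complexity \cite{ls}, and the repeated composition of $\phi$ with symmetries in this step is familiar from the study of homogeneous structures \cite{bp}. Second, we expand $\phi$ in a Fourier series on each maximal flat torus of $\pk{k}$, a known technique for metric embeddings \cite{kn}. Stability bounds the Fourier coefficients from above, a level set of $F$ bounds them from below, and the two bounds coincide. It follows that $\phi$ preserves the angle between adjacent projections. Third, we classify the maps with this property by the method of stars and tops, which goes back to Chow \cite{chow}.

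\section{Preliminaries}

In Sections 2--5 we assume that $\dim\HH\ge2k$, that $F\colon\Delta\to\RR$ is continuous and nonconstant, and that $\phi\colon\pk{k}\to\pk[\KK]{k}$ preserves $F$. Over the reals, unitary means orthogonal. We write $\fs$ for the space of self-adjoint operators of finite rank, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $P\le Q$ for $\ran P\subseteq\ran Q$.

A \emph{frame} is an orthonormal system $e_1,\ldots,e_k,f_1,\ldots,f_k$ in $\HH$. Given a frame and $x\in T=(\RR/\pi\ZZ)^k$, let $P(x)$ be the projection onto the span of the vectors
$$
\cos x_j\,e_j+\sin x_j\,f_j,\qquad j=1,\ldots,k.
$$
Then $\Theta(P(x),P(x+y))$ depends only on $y$, is unchanged by signed permutations of the coordinates of $y$, and equals $y$ for $y\in\Delta$. We use the two projections theorem \cite{bot} in the following form.

\begin{lemma}\label{frame}
For all $P,Q\in\pk{k}$ there is a frame such that $P=P(0)$ and $Q=P(\Theta(P,Q))$.
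\end{lemma}

Hence two pairs in $\pk{k}$ with the same angles are unitarily equivalent. The nonzero eigenvalues of $P-Q$ are the nonzero numbers among $\pm\sin\theta_j$, where $\theta=\Theta(P,Q)$. In particular,
$$
\tfrac12\|P-Q\|_2^2=\sigma(\theta),\qquad\text{where }\ \sigma(y)=\sum_{j=1}^k\sin^2y_j.
$$
Since singular values are Lipschitz functions of an operator, $F(P,Q)$ is uniformly continuous in $(P,Q)$. The projections $P$ and $Q$ are \emph{adjacent} if exactly one $\theta_j$ is nonzero, and we then call $\theta_1$ their \emph{angle}.

We need Wigner's theorem without surjectivity, for real and complex spaces \cite{barg,ratz}.

\begin{theorem}\label{wigner}
Let $X,Y$ be Hilbert spaces over the same field, with $\dim X\ge2$. Every angle-preserving map $\pk[X]{1}\to\pk[Y]{1}$ has the form $P\mapsto UPU^\ast$ for a linear or conjugate-linear isometry $U\colon X\to Y$, which is unique up to a unimodular factor.
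\end{theorem}

\begin{lemma}\label{chain}
Let $\rho$ be a unitarily invariant pseudometric on $\pk{k}$, let $P,Q\in\pk{k}$, and put $\theta=\Theta(P,Q)$.
\begin{enumerate}[\rm(1)]
\item If $\dim\HH>2k$, then $\theta_1\sup\rho\le2\pi k\,\rho(P,Q)$.
\item If $\HH$ is complex, $\dim\HH=2k$, $\rho\not\equiv0$, and $\rho(P,Q)=0$, then $Q\in\{P,I-P\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $u\in\ker P$ and a unimodular scalar $\lambda$, put $V=I+(\lambda-1)uu^\ast$ and $Q'=VQV^\ast$. The unitary $V$ commutes with $P$, so $\rho(Q,Q')\le2\rho(P,Q)$. It fixes $\ran Q\cap u^\perp$ pointwise, so $\Theta(Q,Q')=(\alpha,0,\ldots,0)$, and computing $\langle VQu,Qu\rangle$ gives
$$
\cos\alpha=\left|1+(\lambda-1)\|Qu\|^2\right|.
$$

(1) We may assume $\theta_1>0$. The space $\ker P$ contains a unit vector annihilated by $Q$ and a unit vector $f_1$ with $\|Qf_1\|=\sin\theta_1$. Thus $\|Qu\|$ takes every value in $[0,\sin\theta_1]$. With $\lambda=-1$, the angle $\alpha$ takes every value in $[0,\theta_1]$. So adjacent projections with angle at most $\theta_1$ are at distance at most $2\rho(P,Q)$. Changing one coordinate of $x$ at a time in Lemma \ref{frame}, we can join any two projections by at most $k\lceil\pi/(2\theta_1)\rceil\le\pi k/\theta_1$ such steps.

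(2) Suppose that $Q\notin\{P,I-P\}$. The unit sphere of $\ker P$ is connected, so it contains $u$ with $0<\|Qu\|<1$. As $\lambda$ varies, $\alpha$ takes all sufficiently small values. Joining projections as in (1) gives $\rho\equiv0$, a contradiction.
\end{proof}

\begin{remark}\label{disc}
Let $\HH$ be complex and $Q\notin\{P,I-P\}$. The proof shows that all sufficiently close pairs of projections are at $\rho$-distance at most $2k\rho(P,Q)$. Hence a unitarily invariant metric on $\pk{k}$ is either discrete or continuous, and Theorem \ref{main} describes the isometries of all the nondiscrete ones.
\end{remark}

We associate with $F$ the pseudometric
$$
D(P,Q)=\sup_{R\in\pk{k}}|F(P,R)-F(Q,R)|,\qquad P,Q\in\pk{k}.
$$
It is continuous, unitarily invariant, and not identically zero. We may therefore regard it as a continuous function on $\Delta$, and evaluate it on pairs in $\pk[\KK]{k}$ as well. By Lemma \ref{chain}, it is a metric when $\dim\HH>2k$.

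If $\dim\HH=\infty$ or $\dim\KK=\dim\HH$, then every finite family in $\pk[\KK]{k}$ can be copied into $\pk{k}$ without changing any angle. Applying this to the triples $\phi(P),\phi(Q),\phi(R)$, we obtain in these cases
\begin{equation}\label{mono}
D(\phi(P),\phi(Q))\ge D(P,Q),\qquad P,Q\in\pk{k}.
\end{equation}

Call $\Omega\subseteq\Delta$ \emph{invariant} if $\Theta(P,Q)\in\Omega$ implies $\Theta(\phi(P),\phi(Q))\in\Omega$. Call $\phi$ \emph{stable} if every neighbourhood of $0$ in $\Delta$ contains an invariant neighbourhood of $0$. A stable map is continuous. If $\phi$ is continuous, then by Lemma \ref{frame} the closure of an invariant set is invariant.

\begin{lemma}\label{easy}
Suppose that $\phi$ preserves a continuous function $G\colon\Delta\to\RR$, and let $Z=\{\theta\mid G(\theta)=G(0)\}$. If $Z=\{0\}$, or if $\phi$ is continuous and $0$ is an isolated point of $Z$, then $\phi$ is stable.
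\end{lemma}

\begin{proof}
For $c>0$, the set $\Omega_c=\{\theta\mid|G(\theta)-G(0)|<c\}$ is an invariant neighbourhood of $0$. If $Z=\{0\}$, these sets shrink to $\{0\}$ by compactness.

In the second case, take $\varepsilon>0$ so small that $Z$ misses $\{0<\theta_1\le\varepsilon\}$, and then $c$ so small that $\Omega_c$ misses $\{\theta_1=\varepsilon\}$. The path component of $0$ in $\Omega_c$ is a neighbourhood of $0$ contained in $\{\theta_1<\varepsilon\}$. It is invariant: if $\gamma$ is a path in $\Omega_c$ starting at $0$, then for every frame so is $t\mapsto\Theta(\phi(P(0)),\phi(P(\gamma(t))))$.
\end{proof}

\section{Stability for $\dim\HH=\infty$}

Throughout this section $\dim\HH=\infty$. For $\varepsilon>0$, let $\nu(\varepsilon)$ be the infimum of all $r\ge0$ with the following property: for every finite family $P_1,\ldots,P_m\in\pk{k}$ there are $c\in\RR$ and vectors $u_i,v_i$ of norm at most $r$ in a real Hilbert space such that
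$$
|F(P_i,P_j)-c-\langle u_i,v_j\rangle|\le\varepsilon,\qquad 1\le i,j\le m.
$$

\begin{lemma}\label{finite}
We have $\nu(\varepsilon)<\infty$ for all $\varepsilon>0$, and $\nu(\varepsilon)>0$ for all sufficiently small $\varepsilon$.
\end{lemma}

\begin{proof}
Consider the functions $G\in C(\Delta)$ of the form $G(P,Q)=\langle u(P),v(Q)\rangle$, where $u,v$ are bounded maps from $\pk{k}$ to a real Hilbert space. Direct sums and tensor products show that they form a unital algebra. This algebra contains the functions $\tr\left((\wedge^jP)(\wedge^jQ)\right)$, $1\le j\le k$. These are the elementary symmetric polynomials in $\cos^2\theta_1,\ldots,\cos^2\theta_k$, and they separate the points of $\Delta$. By the Stone--Weierstrass theorem, $\nu(\varepsilon)<\infty$.

If $\nu(\varepsilon)=0$, then any two values of $F$ differ by at most $2\varepsilon$. This fails for small $\varepsilon$.
\end{proof}

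\begin{lemma}\label{double}
If $\phi$ is not stable, then there is $a\in\left(0,\frac{\pi}{2}\right]$ with the following property. For all $P_1,\ldots,P_m\in\pk{k}$ and $\eta>0$ there are $P_{i,0},P_{i,1}\in\pk{k}$, $1\le i\le m$, such that the largest principal angle between $P_{i,0}$ and $P_{i,1}$ is at least $a$, and
\begin{equation}\label{dbl}
|F(P_{i,s},P_{j,t})-F(P_i,P_j)|\le\eta,\qquad 1\le i,j\le m,\quad s,t\in\{0,1\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta\leadsto\theta'$ if $\Theta(P,Q)=\theta$ and $\Theta(\phi(P),\phi(Q))=\theta'$ for some $P,Q$. The endpoints of all finite chains $\theta^0\leadsto\cdots\leadsto\theta^n$, $n\ge0$, that start in a given neighbourhood of $0$ form an invariant neighbourhood of $0$. Since $\phi$ is not stable, there is $\varepsilon_0>0$ such that chains with $\theta^n_1\ge\varepsilon_0$ start arbitrarily close to $0$. By Lemma \ref{chain}, these chains satisfy
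$$
D(\theta^n)\ge d:=\frac{\varepsilon_0\sup D}{2\pi k}>0.
$$
Choose $a$ so that $D(\theta)\ge d$ implies $\theta_1\ge a$.

Given $P_1,\ldots,P_m$ and $\eta$, fix such a chain with $D(\theta^0)\le\eta/m$. We begin with $P_{i,0}=P_{i,1}=P_i$ and modify the family in $m$ steps. At the start of step $i$ we still have $P_{i,0}=P_{i,1}$. Replace $P_{i,1}$ by a projection whose angles with $P_{i,0}$ are $\theta^0$. This changes each value of $F$ on the family by at most $\eta/m$. Then do the following for $l=1,\ldots,n$. Conjugate the whole family by a unitary that turns $(P_{i,0},P_{i,1})$ into a pair witnessing $\theta^{l-1}\leadsto\theta^l$, apply $\phi$ to all members, and copy the resulting family back into $\pk{k}$.

These last operations do not change the values of $F$, keep equal members equal, and by \eqref{mono} do not decrease the values of $D$. Thus $D(P_{i,0},P_{i,1})\ge d$ after step $i$ and after all later steps. At the end, \eqref{dbl} holds.
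\end{proof}

\begin{proposition}\label{stable}
If $\dim\HH=\infty$, then $\phi$ is stable.
\end{proposition}

\begin{proof}
Assume the contrary. Take $a$ from Lemma \ref{double} and put $q=\left(1-\left(\frac{a}{4\pi k}\right)^2\right)^{1/2}<1$. We will show that
\begin{equation}\label{contr}
\nu(\varepsilon+2\eta)\le q\,\nu(\varepsilon),\qquad\varepsilon,\eta>0.
\end{equation}
Applying this $n$ times with $\eta=\varepsilon/(2n)$ gives $\nu(2\varepsilon)\le q^n\nu(\varepsilon)$ for all $n$ and $\varepsilon$, which contradicts Lemma \ref{finite}.

Let $r>\nu(\varepsilon)$ and $P_1,\ldots,P_m\in\pk{k}$, and take $P_{i,s}$ from Lemma \ref{double}. Let $X$ be a subspace with $2k<\dim X<\infty$ that contains all their ranges. Apply the definition of $\nu(\varepsilon)$ to a sufficiently fine finite net in $\pk[X]{k}$, and assign to each projection a nearest point of the net. This yields $c\in\RR$ and Borel maps $u,v$ from $\pk[X]{k}$ to a real Hilbert space, with finitely many values of norm at most $r$, such that
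$$
|F(P,Q)-c-\langle u(P),v(Q)\rangle|\le\varepsilon+\eta,\qquad P,Q\in\pk[X]{k}.
$$
Let $\bar u,\bar v$ be the means of $u,v$ with respect to the invariant probability measure. Define $\tilde u(P)$ to be the function $V\mapsto u(VPV^\ast)-\bar u$, an element of the vector-valued $L^2$ space of the unitary group of $X$. Define $\tilde v(P)$ likewise, and put $c'=c+\langle\bar u,\bar v\rangle$. Averaging the last inequality over the unitary group gives
\begin{equation}\label{avg}
|F(P,Q)-c'-\langle\tilde u(P),\tilde v(Q)\rangle|\le\varepsilon+\eta,\qquad P,Q\in\pk[X]{k}.
\end{equation}

The norm $b=\|\tilde u(P)\|$ does not depend on $P$ and is at most $r$. The pseudometric $\rho(P,Q)=\|\tilde u(P)-\tilde u(Q)\|$ is unitarily invariant. Since $\tilde u$ has mean zero, the mean of $\rho^2$ is $2b^2$, so $\sup\rho\ge b$. Lemma \ref{chain}, applied in $X$, gives $\rho(P_{i,0},P_{i,1})\ge\frac{ab}{2\pi k}$. By the parallelogram law, the vectors
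$$
u_i=\tfrac12\left(\tilde u(P_{i,0})+\tilde u(P_{i,1})\right)
$$
have norm at most $qr$. The same holds for the vectors $v_i$ obtained from $\tilde v$. Finally, \eqref{dbl} and \eqref{avg} give $|F(P_i,P_j)-c'-\langle u_i,v_j\rangle|\le\varepsilon+2\eta$. This proves \eqref{contr}.
\end{proof}

\section{Adjacency for stable maps}

The goal of this section is the property
\begin{equation}\label{adj}
\Theta(\phi(P),\phi(Q))=\Theta(P,Q)\quad\text{for all adjacent }P,Q\in\pk{k}.
\end{equation}
We say that a function on $T$ has \emph{degree one} if it is a linear combination, possibly with operator coefficients, of $1$, $\cos2x_j$, and $\sin2x_j$, $1\le j\le k$.

\begin{lemma}\label{fourier}
Suppose that $\phi$ is stable. Then either \eqref{adj} holds, or $\phi$ maps orthogonal pairs to orthogonal pairs and $x\mapsto\phi(P(x))$ has degree one for every frame.
\end{lemma}

\begin{proof}
Fix a frame and put $\Phi(x)=\phi(P(x))$. This is a continuous map from $T$ to the Hilbert--Schmidt operators on $\KK$, complexified if necessary. For $\mu\in\ZZ^k$, let $\hat\Phi(\mu)=\int_T\Phi(x)e^{-2i\mu\cdot x}\,dx$, where $dx$ is the Haar probability measure. Let $c_\mu$ be the average of $\|\hat\Phi(\mu')\|_2^2$ over all permutations $\mu'$ of $\mu$. For $y\in\Delta$, let $\tau(y)$ be the average of
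$$
\tfrac12\|\Phi(x+wy)-\Phi(x)\|_2^2
$$
over $x\in T$ and all signed permutations $w$. Thus $\tau(y)$ is an average of values of $\sigma$ on images of pairs with angles $y$. By Parseval's identity,
\begin{equation}\label{pars}
\tau(y)=\sum_{\mu\in\ZZ^k}c_\mu\Big(1-\prod_{j=1}^k\cos2\mu_jy_j\Big).
\end{equation}
Put $\mathcal E=2\sum_\mu c_\mu\mu_j^2\in[0,\infty]$, which does not depend on $j$.

We first bound $\mathcal E$. By stability, there are compact invariant neighbourhoods $\Omega_n$ of $0$ that shrink to $\{0\}$. Let $y^n$ maximize $\sigma$ on $\Omega_n$. Then $y^n\ne0$, $y^n\to0$, and invariance gives $\tau(y^n)\le\sigma(y^n)\le|y^n|^2$, where $|\cdot|$ is the Euclidean norm. We may assume that $y^n/|y^n|$ converges to a unit vector $v$. Fatou's lemma applied to \eqref{pars} yields
$$
\mathcal E=\sum_\mu c_\mu\sum_j2\mu_j^2v_j^2\le1.
$$

Next, fix a nonempty level set of $F$ that does not contain $0$. It is compact and invariant. Let $z$ minimize $\sigma$ on it. Then $z_1>0$ and $\tau(z)\ge\sigma(z)$. We use two elementary inequalities. For $t_j\in[-1,1]$ we have $1-\prod_jt_j\le\sum_j(1-t_j)$, strictly if two of the $t_j$ differ from $1$; this follows by induction from $(1-t_1)(1-t_2)\ge0$. For $n\in\ZZ$ we have $|\sin nt|\le|n||\sin t|$, strictly if $|n|\ge2$ and $\sin t\ne0$. They give
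\begin{equation}\label{eq}
\sigma(z)\le\tau(z)\le\sum_\mu c_\mu\sum_j2\sin^2\mu_jz_j\le\mathcal E\,\sigma(z)\le\sigma(z).
\end{equation}
So equality holds throughout. Hence $\mathcal E=1$, and $c_\mu=0$ whenever $|\mu_1|\ge2$. By symmetry, $c_\mu=0$ unless $\mu\in\{-1,0,1\}^k$. There are now two cases, and which one occurs does not depend on the frame.

Suppose first that some minimizer $z$ has at least two nonzero coordinates. Equality in the second inequality of \eqref{eq} forces $c_\mu=0$ when $\mu_1\mu_2\ne0$. By symmetry, $c_\mu=0$ whenever $\mu$ has two nonzero coordinates. Thus $\Phi$ has degree one, and
$$
\tau\left(\tfrac{\pi}{2},\ldots,\tfrac{\pi}{2}\right)=2\sum_{\mu\ne0}c_\mu=k\mathcal E=k.
$$
We have $\sigma\le k$, with equality only for orthogonal pairs. By continuity, $\Phi(0)$ and $\Phi\left(\frac{\pi}{2},\ldots,\frac{\pi}{2}\right)$ are orthogonal. Lemma \ref{frame} now gives the second alternative.

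Otherwise, the minimizer is unique and has the form $z=(\zeta,0,\ldots,0)$. Since $\tau(z)=\sigma(z)$ and $\Phi$ is continuous, $\Theta(\Phi(x),\Phi(x+z))$ is a minimizer for every $x$, so it equals $z$. The function $\gamma(t)=\Phi(t,0,\ldots,0)$ is a linear combination of $1$, $\cos2t$, and $\sin2t$. Therefore
$$
\gamma(s)-\gamma(t)=\sin(s-t)\,\gamma'\left(\tfrac{s+t}{2}\right),\qquad s,t\in\RR.
$$
Taking $s=t+\zeta$, we see that every value of $\gamma'$ has rank two and nonzero eigenvalues $\pm1$. So for $0<s\le\frac{\pi}{2}$, the operator $\gamma(s)-\gamma(0)$ has rank two and nonzero eigenvalues $\pm\sin s$. By Lemma \ref{frame}, this is \eqref{adj}.
\end{proof}

\begin{lemma}\label{linear}
Let $X\subseteq\HH$ have dimension $2k$. Let $u\colon\pk[X]{k}\to\RR$ be continuous, and suppose that $x\mapsto u(P(x))$ has degree one for every frame in $X$. Then there is $A\in\fs[X]$ such that $u(P)=\tr AP$ for all $P\in\pk[X]{k}$.
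\end{lemma}

\begin{proof}
The functions $P\mapsto\tr AP$ satisfy the hypothesis. They form a unitarily invariant space $\mathcal L$ that contains the constants. Subtracting from $u$ its projection onto $\mathcal L$ in $L^2(\pk[X]{k})$, we may assume that $u\perp\mathcal L$.

Fix $P_0\in\pk[X]{k}$, and let $u_0(P)$ be the average of $u(VPV^\ast)$ over the unitaries $V$ of $X$ that commute with $P_0$. Then $u_0$ satisfies the hypothesis, $u_0\perp\mathcal L$, and $u_0(P)$ depends only on $\Theta(P_0,P)$. For a frame with $P(0)=P_0$, the function $u_0(P(x))$ has degree one and is invariant under signed permutations. So it equals
$$
\alpha+\beta\sum_j\cos^2x_j=\alpha+\beta\tr P_0P(x)
$$
for some $\alpha,\beta\in\RR$. All angles occur among the pairs $(P_0,P(x))$, whence $u_0\in\mathcal L$. Thus $u_0=0$, and $u(P_0)=u_0(P_0)=0$.
\end{proof}

The next proof passes through a linear extension on a $2k$-dimensional subspace, as in \cite{mol1,geh}. In the complex case its last paragraph could be replaced by a theorem of Pankov \cite{pankm}.

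\begin{proposition}\label{angle}
If $\phi$ is stable and injective, then \eqref{adj} holds.
\end{proposition}

\begin{proof}
We may assume that the second alternative of Lemma \ref{fourier} holds. Let $P,Q$ be adjacent, and let $X$ be a $2k$-dimensional subspace containing their ranges. Apply Lemma \ref{linear} to $R\mapsto\tr B\phi(R)$ for each $B\in\fs[\KK]$. It shows that $\phi$ respects all linear relations in $\pk[X]{k}$, so it extends to a linear map $L\colon\fs[X]\to\fs[\KK]$.

For every $R\in\pk[X]{k}$ we have $L(I_X)=\phi(R)+\phi(I_X-R)$, and the two summands are orthogonal. Thus $L(I_X)$ is the projection onto a $2k$-dimensional subspace $X'$, and $\phi$ maps $\pk[X]{k}$ into $\pk[X']{k}$. These are compact connected manifolds of equal dimension, so by invariance of domain the map is onto. Hence $L\colon\fs[X]\to\fs[X']$ is bijective and carries the convex hull
$$
C=\{A\in\fs[X]\mid0\le A\le I_X,\ \tr A=k\}
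$$
of $\pk[X]{k}$ onto the corresponding set $C'$.

Let $R,S\in\pk[X]{k}$ have $m$ nonzero principal angles, and put $M=\frac12(R+S)$. The operators $B$ with $M\pm B\in C$ span the space $N$ of all self-adjoint operators of trace zero supported on
$$
(\ran R+\ran S)\ominus(\ran R\cap\ran S),
$$
a subspace of dimension $2m$. Since $L$ preserves $\dim N$, it preserves $m$. In particular, $\phi(P)$ and $\phi(Q)$ are adjacent. When $m=1$, the set $C\cap(M+N)$ is a Euclidean ball of radius $1/\sqrt2$ for $\|\cdot\|_2$, and it contains $R$ and $S$. The map $L$ carries it onto the corresponding ball in $C'$. An affine bijection between Euclidean balls of equal radius is an isometry. So $\|\phi(P)-\phi(Q)\|_2=\|P-Q\|_2$, and the two angles agree.
\end{proof}

\section{Stars and tops}

In this section we assume that $k>1$ and that $\phi$ satisfies \eqref{adj}. Then $\phi$ is continuous, because we can pass from $P(0)$ to $P(\theta)$ one coordinate at a time.

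For projections $E$ of rank $k-1$ and $M$ of rank $k+1$, the \emph{star} $\mathcal S(E)$ consists of the rank $k$ projections $P\ge E$, and the \emph{top} $\mathcal T(M)$ consists of the rank $k$ projections $P\le M$. If $E\le M$, we call $\mathcal S(E)$ and $\mathcal T(M)$ \emph{incident}, and their intersection a \emph{line}. We recall some standard facts \cite{chow,pankov}. Every set of mutually adjacent projections lies in a star or a top. Two adjacent projections lie in exactly one star and exactly one top. The incidence graph of stars and tops is connected.

The maps $P\mapsto P-E$ and $P\mapsto M-P$ identify $\mathcal S(E)$ with $\pk[\ker E]{1}$ and $\mathcal T(M)$ with $\pk[\ran M]{1}$, and they preserve angles. A \emph{right triple} consists of three mutually adjacent projections with all three angles equal to $\frac{\pi}{2}$. Each star and each top of $\pk{k}$ contains a right triple, but no line does. Therefore $\phi$ maps each of them into a unique star or top of $\pk[\KK]{k}$, which we call its \emph{target}.

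\begin{lemma}\label{types}
Either the targets of all stars are stars, or they are all tops. The same is true for the targets of tops.
\end{lemma}

\begin{proof}
The product of a right triple has trace $k-1$ if the triple lies in a star, and $k-2$ if it lies in a top. Any star can be moved to any other by a continuous path of unitaries starting at $I$, and likewise for tops. Move a right triple along such a path. The trace of the product of its images is continuous and integer-valued, so it is constant.
\end{proof}

\begin{lemma}\label{same}
If stars have stars as targets and tops have tops as targets, then $\phi$ has the form \eqref{std}.
\end{lemma}

\begin{proof}
We argue by induction on $k$, using only \eqref{adj} and the hypothesis on targets. Let $\mathcal T(M')$ be the target of $\mathcal T(M)$. Theorem \ref{wigner}, applied to $M-P\mapsto M'-\phi(P)$, gives a linear or conjugate-linear isometry $U_M$ of $\ran M$ onto $\ran M'$ such that $\phi(P)=U_MPU_M^\ast$ for all $P\le M$.

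Define $\phi'\colon\pk{k-1}\to\pk[\KK]{k-1}$ by letting $\mathcal S(\phi'(E))$ be the target of $\mathcal S(E)$. If $E\le M$, then $\ran\phi'(E)$ is the intersection of the ranges of $\phi(P)$ and $\phi(Q)$ for any two elements $P\ne Q$ of $\mathcal S(E)\cap\mathcal T(M)$. So $\phi'(E)=U_MEU_M^\ast$.

Any three mutually adjacent elements of $\pk{k-1}$ lie below a common $M$ of rank $k+1$. Hence $\phi'$ satisfies \eqref{adj}, and for $k>2$ it preserves the trace of the product of each right triple. By Theorem \ref{wigner} if $k=2$, and by induction if $k>2$, there is a linear or conjugate-linear isometry $U$ with $\phi'(E)=UEU^\ast$ for all $E$. For $P\in\pk{k}$ we get $UEU^\ast\le\phi(P)$ whenever $E\le P$. Thus $\phi(P)=UPU^\ast$.
\end{proof}

Now suppose that all targets, of stars and of tops, are of the same kind. The targets of an incident star and top share two adjacent elements, so they coincide. By connectedness, the whole image of $\phi$ lies in one star $\mathcal S(E)$ or one top $\mathcal T(M)$. Put
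$$
\psi(P)=\phi(P)-E,\quad\KK_0=\ker E,\qquad\text{or}\qquad\psi(P)=M-\phi(P),\quad\KK_0=\ran M,
$$
respectively. Then $\psi\colon\pk{k}\to\pk[\KK_0]{1}$ preserves the angles of adjacent pairs. With $h(t)=F(\arccos t,0,\ldots,0)$ we have
\begin{equation}\label{hh}
F(P,Q)=h\left(\sqrt{\tr\psi(P)\psi(Q)}\right),\qquad P,Q\in\pk{k}.
\end{equation}

Let $\ell(P)\subseteq\ext\HH$ be the one-dimensional range of $\wedge^kP$. The cosine of the angle between $\ell(P)$ and $\ell(Q)$ is $\prod_j\cos\theta_j$, where $\theta=\Theta(P,Q)$. For a star or top $\mathcal C$, the union $\ell(\mathcal C)$ of all $\ell(P)$ with $P\in\mathcal C$ is a closed subspace. The next lemma is a metric form of the universal property of the Pl\"ucker embedding, due to Havlicek \cite{hav} and Wells \cite{wells}. We include a proof.

\begin{lemma}\label{lift}
There is a linear or conjugate-linear map $W$ from the algebraic $k$th exterior power of $\HH$ to $\KK_0$ that is isometric on every $\ell(\mathcal C)$ and satisfies $W\ell(P)=\ran\psi(P)$ for all $P\in\pk{k}$.
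\end{lemma}

\begin{proof}
For each $\mathcal C$, Theorem \ref{wigner} gives a linear or conjugate-linear isometry $W_{\mathcal C}\colon\ell(\mathcal C)\to\KK_0$ with $W_{\mathcal C}\ell(P)=\ran\psi(P)$ for $P\in\mathcal C$. By its uniqueness part, the isometries of an incident star and top are proportional on the two-dimensional intersection of their domains. So all $W_{\mathcal C}$ are linear or all are conjugate-linear. Replacing $\KK_0$ by its conjugate space if necessary, we assume that they are linear.

A \emph{lift} at $P$ is a linear isometry $w_P\colon\ell(P)\to\ran\psi(P)$. Lifts at adjacent $P,Q$ are \emph{compatible} if they are restrictions of the same multiple of $W_{\mathcal C}$, where $\mathcal C$ is the star or, equivalently, the top containing $P$ and $Q$. A lift at $P$ is compatible with exactly one lift at $Q$. Compatibility is transitive on any three mutually adjacent projections, as they lie in a common $\mathcal C$.

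We construct lifts at all $P$ that are compatible on all adjacent pairs. For this purpose we identify projections with their ranges. Fix $P_0$ and a lift at $P_0$, and put $d(P)=k-\dim(P\cap P_0)$. On an adjacent pair, the values of $d$ differ by at most one. Suppose that compatible lifts have been chosen on $\{d<m\}$, and let $d(P)=m\ge1$.

Call $R$ a \emph{predecessor} of $P$ if it is adjacent to $P$ and $d(R)=m-1$. The predecessors are the spaces $Y+[x]$, where $Y$ is a hyperplane of $P$ containing $P\cap P_0$, and $[x]$ is the span of a vector $x\in P_0\setminus P$. Two predecessors $Y+[x]$ and $Y'+[x']$ are both equal or adjacent to the predecessor $Y+[x']$. By transitivity, there is a lift $w_P$ compatible with the lifts at all predecessors.

It remains to check adjacent $P,Q$ with $d(P)=d(Q)=m$. By transitivity, it suffices to find a common predecessor. If $P\cap P_0=Q\cap P_0$, take $(P\cap Q)+[x]$ with $x\in P_0\setminus P$. Otherwise $(P+Q)\cap P_0$ has dimension $k-m+1$, and any $k$-dimensional space between it and $P+Q$ will do. This completes the construction.

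For independent $x_1,\ldots,x_k$ spanning $P$, put $\beta(x_1,\ldots,x_k)=w_P(x_1\wedge\cdots\wedge x_k)$, and put $\beta=0$ on dependent tuples. The lifts at the members of any $\mathcal C$ are restrictions of a single unimodular multiple of $W_{\mathcal C}$. Applied to stars, this shows that $\beta$ is linear in each variable. Being alternating, $\beta$ induces the required map $W$.
\end{proof}

\begin{lemma}\label{isom}
The map $W$ is an isometry.
\end{lemma}

\begin{proof}
We again assume that $W$ is linear, and put $B(\xi,\xi')=\langle W\xi,W\xi'\rangle-\langle\xi,\xi'\rangle$. Suppose that $B\ne0$. Among the pairs $P,Q$ such that $B$ does not vanish on $\ell(Q)\times\ell(P)$, choose one with the least number $m$ of nonzero principal angles. By Lemma \ref{lift}, $m\ge2$. Take a frame for $P,Q$ as in Lemma \ref{frame}. For $x=(x_1,\ldots,x_m,0,\ldots,0)$ let
$$
\xi(x)=\bigwedge_{j=1}^k(\cos x_j\,e_j+\sin x_j\,f_j),\qquad a(x)=\prod_{j=1}^m\cos x_j,\qquad b(x)=\prod_{j=1}^m\sin x_j.
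$$
Expand the wedge product. By minimality of $m$, only the term containing all of $f_1,\ldots,f_m$ contributes to $B(\xi(x),\xi(0))$. Hence
$$
\langle W\xi(x),W\xi(0)\rangle=a(x)+\omega\,b(x)
$$
for some $\omega\ne0$. After multiplying $f_1$ by a unimodular scalar, we may assume $\omega>0$. Changing the sign of $x_1$ does not affect $\Theta(P(0),P(x))$, so \eqref{hh} gives
$$
h(|a(x)+\omega b(x)|)=h(|a(x)-\omega b(x)|).
$$

For $a\in(0,1)$, the set of all $x$ with $0\le x_j<\frac{\pi}{2}$ and $a(x)=a$ is a simplex in the coordinates $-\log\cos x_j$. So it is connected, and since $m\ge2$, the function $b(x)$ takes on it all values between $0$ and $(1-a^{2/m})^{m/2}$. If $t_0\in(0,1)$ and $t$ is close to $t_0$, we can therefore choose $x$ with $a(x)=\frac{t+t_0}{2}$ and $b(x)=\frac{|t-t_0|}{2\omega}$. This gives $h(t)=h(t_0)$. Thus $h$ is locally constant on $(0,1)$, hence constant on $[0,1]$. By \eqref{hh}, $F$ is constant, a contradiction.
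\end{proof}

\begin{proposition}\label{struct}
If $k>1$ and \eqref{adj} holds, then $\phi$ has the form \eqref{std}, or $\dim\HH=2k$ and $\phi$ has the form \eqref{cmp}, or $F(\theta)$ depends only on $\prod_j\cos\theta_j$ and $\phi$ has the form \eqref{plu}.
\end{proposition}

\begin{proof}
We go through the possibilities left by Lemma \ref{types}. If stars go to stars and tops to tops, Lemma \ref{same} gives \eqref{std}.

Suppose that stars go to tops and tops to stars. A top contains at most $k+1$ elements with mutual angles $\frac{\pi}{2}$, while a star of $\pk{k}$ contains $\dim\HH-k+1$ of them. So $\dim\HH=2k$. Lemma \ref{same}, applied to $P\mapsto\phi(I-P)$, gives \eqref{cmp}.

Finally, suppose that all targets are of the same kind. By Lemmas \ref{lift} and \ref{isom}, $W$ extends to an isometry $\ext\HH\to\KK_0$, and $\psi(P)=W(\wedge^kP)W^\ast$. Since $\dim\KK_0\ge\binom{2k}{k}>k+1$, the common target is not a top. Hence $\phi$ has the form \eqref{plu}, and \eqref{hh} reads $F(\theta)=h(\prod_j\cos\theta_j)$.
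\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{two}}

In both theorems, the listed maps preserve $F$ by the remarks in the introduction; for (d) one also uses $F(P,Q)=F(Q,P)$. For the converses, we first combine the two preceding sections.

\begin{proposition}\label{core}
Let $\dim\HH\ge2k$, and let $\phi\colon\pk{k}\to\pk[\KK]{k}$ be a stable injective map preserving a nonconstant continuous function $F$. Then $\phi$ is as described in Theorem \ref{two}.
\end{proposition}

\begin{proof}
Proposition \ref{angle} gives \eqref{adj}. Apply Theorem \ref{wigner} if $k=1$, and Proposition \ref{struct} if $k>1$.
\end{proof}

We will also use the fact that a self-map of a compact metric space that does not decrease distances is a surjective isometry \cite[Theorems 1.6.14 and 1.6.15]{bur}.

\begin{proof}[Proof of Theorem \ref{two}]
By Proposition \ref{core}, it suffices to show that $\phi$ is injective and stable. Under (i), injectivity is clear, and stability follows from Lemma \ref{easy}. Under (ii) or (iii), $D$ is a metric, so \eqref{mono} gives injectivity. In case (ii), stability is Proposition \ref{stable}. In case (iii), identify $\KK$ with $\HH$. By \eqref{mono} and compactness, $\phi$ preserves $D$, and Lemma \ref{easy} applies with $G=D$.
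\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k>1$ and $2k\le\dim\HH<\infty$, then $\dim\ext\HH>\dim\HH$, so no self-map has the form \eqref{plu}. Thus Theorem \ref{two} settles the case $\dim\HH>2k$.

If $\dim\HH<2k$, put $m=\dim\HH-k$, so that $\dim\HH>2m$. For $P,Q\in\pk{m}$, the angles $\Theta(I-P,I-Q)$ are those of $P,Q$ followed by zeros. Hence the map $P\mapsto I-\phi(I-P)$ on $\pk{m}$ preserves the nonconstant function $F(\theta_1,\ldots,\theta_m,0,\ldots,0)$. By the case already settled, it is induced by a unitary or anti-unitary operator, and so is $\phi$.

Let $\dim\HH=2k$. If $D$ is a metric, we argue as in case (iii) of Theorem \ref{two} and obtain (a) or (b). Otherwise, Lemma \ref{chain} and unitary invariance show that $D(P,Q)=0$ exactly when $Q\in\{P,I-P\}$. In particular, $F(P,I-Q)=F(P,Q)$ for all $P,Q$. Let $\kappa\colon\pk{k}\to\mathcal M$ be the double covering that identifies $P$ with $I-P$. Then $D$ induces a metric on the compact manifold $\mathcal M$. This metric is continuous, so it defines the topology of $\mathcal M$.

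For any right inverse $s$ of $\kappa$, continuous or not, \eqref{mono} shows that $\kappa\circ\phi\circ s$ does not decrease distances. So it is a surjective isometry of $\mathcal M$. Changing $s$ at one point changes this isometry at no other point, and hence, by continuity, not at all. Thus $\kappa\circ\phi=\bar\phi\circ\kappa$ for a surjective isometry $\bar\phi$ of $\mathcal M$.

The complex Grassmannian $\pk{k}$ is simply connected, so $\bar\phi$ lifts to a homeomorphism $\tilde\phi$ of $\pk{k}$. We have $\tilde\phi(P)\in\{\phi(P),I-\phi(P)\}$ for each $P$, and therefore $\tilde\phi$ preserves both $F$ and $D$. The only zeros of $D$ in $\Delta$ are $0$ and $\left(\frac{\pi}{2},\ldots,\frac{\pi}{2}\right)$, so $\tilde\phi$ is stable by Lemma \ref{easy}. By Proposition \ref{core}, $\tilde\phi$ has the form \eqref{std} or \eqref{cmp}. This gives (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{norms}]
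The function $F$ satisfies (i). If $\KK=\HH$ and $\dim\HH<2k$, we pass to complements as in the preceding proof, so we may assume $\dim\HH\ge2k$. By Theorem \ref{two}, it remains to show that for $k>1$, $F$ is not a function of $\prod_j\cos\theta_j$.

Suppose that it is. For $0<t\le\frac{\pi}{2}$ put $t'=\arccos(\cos^2t)$. Then $F(t,t,0,\ldots,0)=F(t',0,\ldots,0)$. By homogeneity, the quotient $\sin t'/\sin t$, or $t'/t$ for the second choice of $F$, does not depend on $t$. But each of these quotients equals $1$ at $t=\frac{\pi}{2}$ and tends to $\sqrt2$ as $t\to0$.
\end{proof}

\end{document}
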